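\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hone}{\mathcal{H}^1}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\lin}{span}

\begin{document}

\title[A removable singularity problem]
{A removable singularity problem \\ for the eikonal equation in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Eikonal equation, removable singularities, transport rays}
\subjclass[2020]{Primary 35F20, Secondary 35B53, 35B60, 46B20}

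\begin{abstract}
We classify the differentiable solutions of the eikonal equation outside a
closed set $S$ which is avoided by a dense family of hyperplanes: either the
solution is a cone, or $S$ is removable. This holds for every strictly convex,
possibly asymmetric, norm on $\R^n$, and for every uniformly convex one on a
Banach space. In particular, the theorem of Caffarelli and Crandall, according
to which a solution outside a closed set of zero length is affine or a cone,
is valid for all strictly convex norms of class $C^1$ in every dimension
$n\geq 2$, and in Hilbert space. The set $S$ is allowed to have positive volume.
\end{abstract}

\maketitle

\section{Introduction}

A differentiable solution of the eikonal equation
\[
|Du|=1\qquad\text{in }\R^n\setminus S,\quad n\geq 2,
\]
grows with unit slope along straight lines, the transport rays, which can stop
only on the closed set $S$. If $S$ is empty the rays are complete lines, and
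$u$ is affine. If $S=\{y\}$, the rays may also all start, or all end, at $y$,
and we obtain the cones $c\pm|x-y|$. Caffarelli and Crandall \cite{CC} proved
that there are no other solutions as long as the Hausdorff measure $\Hone(S)$
vanishes.

Here we study the equation
\begin{equation}\label{f:eik}
\rho^*(Du)=1\qquad\text{in }\Omega\setminus S,
\end{equation}
where the unknown $u$ is only required to be G\^ateaux differentiable at each
point of $\Omega\setminus S$, and the data are as follows:
\begin{itemize}
\item[-] $\Omega$ is an open convex subset of a real Banach space $X$, whose
dimension is at least two and may be infinite;
\item[-] $\rho$ is a uniformly convex, possibly asymmetric, norm on $X$, and
$\rho^*$ is its dual. For $X=\R^n$ this just means that the unit ball of $\rho$
is strictly convex;
\item[-] $S$ is a relatively closed subset of $\Omega$ which is \emph{thin},
that is, the hyperplanes which do not meet $S$ are dense among all closed
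hyperplanes.
\end{itemize}
Sets of zero length are thin. So are the purely unrectifiable closed subsets of
$\R^n$ of finite length, and some Cantor sets of positive Lebesgue measure (see
Section~\ref{s:thin}).

The method of \cite{CC} depends on quantitative information about the rays
which cross a given small ball. The relevant estimates are the subject of
\cite{CC2}. They are of Lipschitz type for the Euclidean norm, and of H\"older
type when the moduli of convexity and smoothness are of power type. A finer
estimate holds for the geometrically convex and balanced norms, among which are
the $p$-norms. In this way Caffarelli and Crandall treat some non-Euclidean
norms as well. For a general strictly convex norm, however, one only knows that
the rays vary continuously, and it is observed in \cite{CC2} that this is not
enough for their approach. When $S$ is empty, L\^e and Tapia-Garc\'ia
\cite{LT} have recently dispensed both with power type moduli and with finite
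dimension (see also \cite{Ig} for the Euclidean case). As far as we know, in
the presence of a singular set it has remained an open problem whether the
classification holds for every strictly convex norm of class $C^1$ on $\R^n$,
and whether it holds in any space of infinite dimension.

We answer both questions in the affirmative, and for the larger class of thin
sets. We prove that a solution of \eqref{f:eik} either is one of the cones
\begin{equation}\label{f:cones}
c+\rho(x-y),\qquad c-\rho(y-x),\qquad\qquad y\in S,\ c\in\R,
\end{equation}
or extends to a differentiable solution in the whole of $\Omega$
(Theorem~\ref{t:main}). No smoothness of $\rho$ is needed for this. If $\rho$
is differentiable away from the origin and $\Omega=X$, it follows that every
solution is affine or a cone (Corollary~\ref{c:liouville}). The extension to
sets of positive length seems to be new also for the Euclidean norm.

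The proof uses no estimate on the rays. Its main object is the set $T$ of the
points whose ray crosses the whole of $\Omega$. A ray lying in a hyperplane
which avoids $S$ can never stop. On the other hand, between two nearby skew
rays there is a third ray lying in such a hyperplane, by the intermediate value
theorem. Hence, away from $T$, nearby rays are pairwise coplanar. In dimension
at least three this forces them to be concurrent or parallel, and a
connectedness argument concludes the proof. In the plane there are no skew
lines, and we use instead an ordering property of the rays. This is the
pointwise counterpart of a property which Jabin, Otto and Perthame \cite{JOP}
derived from a kinetic formulation (see \cite{BP} for non-Euclidean planes).

Some comments on the assumptions are needed. The set $S$ cannot be allowed to
be a segment, however short, nor an arbitrary totally disconnected compact set.
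The differentiability of $\rho$ is necessary in Corollary~\ref{c:liouville}.
Strict convexity is used throughout to attach a single ray to each point, and
we do not know whether the results hold for differentiable norms whose unit
sphere contains segments.

The plan of the paper is the following. Section~\ref{s:prel} contains the
notation and two facts about Lipschitz functions, and Section~\ref{s:thin}
deals with thin sets. In Section~\ref{s:rays} we list the hypotheses and
construct the transport rays. Their arrangement is determined in
Section~\ref{s:high} when $\dim X\geq 3$, and in Section~\ref{s:plane} when
$\dim X=2$. The main theorem, its consequences and the counterexamples are in
Section~\ref{s:main}.

\section{Notation and preliminaries}\label{s:prel}

Throughout the paper $(X,\|\cdot\|)$ is a real Banach space with
$\dim X\geq 2$, and $\pair{p}{\xi}$ is the value of $p\in X^*$ at $\xi\in X$.
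We write $B(x,r)$ for the open ball of the norm $\|\cdot\|$, and $[x,x']$ for
the closed segment with endpoints $x$ and $x'$. Unless otherwise stated,
\emph{differentiable} means G\^ateaux differentiable, with derivative in $X^*$.

Let $\rho\colon X\to[0,+\infty)$ be a convex and positively $1$-homogeneous
function such that, for some $\kappa\geq 1$,
\begin{equation}\label{f:equiv}
\kappa^{-1}\|\xi\|\leq\rho(\xi)\leq\kappa\|\xi\|\qquad\forall\xi\in X.
\end{equation}
We do not require that $\rho(-\xi)=\rho(\xi)$. We assume that $\rho$ is
uniformly convex: for every $\varepsilon>0$ there is $\delta>0$ such that
\begin{equation}\label{f:uc}
\rho(\xi)\leq 1,\quad \rho(\eta)\leq 1,\quad \rho(\xi+\eta)\geq 2-\delta
\qquad\Longrightarrow\qquad\|\xi-\eta\|\leq\varepsilon .
\end{equation}
In finite dimension, by compactness, \eqref{f:uc} is equivalent to the strict
convexity of $\{\rho\leq 1\}$. It is also satisfied by the norm of a Hilbert
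space, and by that of $L^p$ for $1<p<\infty$.

A \emph{unit vector} is a vector $e$ with $\rho(e)=1$. The dual of $\rho$ is
\[
\rho^*(p):=\sup\{\pair{p}{\xi}:\ \rho(\xi)\leq 1\},\qquad p\in X^*.
\]
We shall use two consequences of \eqref{f:uc}. First, if $\rho^*(p)=1$, there
is at most one unit vector $e$ with $\pair{p}{e}=1$. Second,
\begin{equation}\label{f:strict}
\xi,\eta\neq 0,\quad\rho(\xi+\eta)\geq\rho(\xi)+\rho(\eta)
\qquad\Longrightarrow\qquad \frac{\xi}{\rho(\xi)}=\frac{\eta}{\rho(\eta)}\,.
\end{equation}

In the rest of this section $\Omega\subseteq X$ is open and convex, and
$u\colon\Omega\to\R$ is \emph{$1$-Lipschitz}, by which we mean that
\begin{equation}\label{f:lip}
u(x')-u(x)\leq\rho(x'-x)\qquad\forall x,x'\in\Omega.
\end{equation}

\begin{definition}
Let $e$ be a unit vector, and let $I\subseteq\Omega$ be a nondegenerate
interval of a line parallel to $e$. We say that $I$ is \emph{calibrated}, with
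direction $e$, if $u(x+te)=u(x)+t$ whenever $x$ and $x+te$ belong to $I$.
\end{definition}

By \eqref{f:lip}, for a closed segment it is enough to check this identity at
the endpoints.

\begin{lemma}\label{l:diff}
Let $[a,b]$ be calibrated with direction $e$.
\begin{itemize}
\item[(i)] If $u$ is differentiable at $x\in[a,b]$, then
$\pair{Du(x)}{e}=\rho^*(Du(x))=1$.
\item[(ii)] If $u$ is differentiable at $a$ and at $b$, then it is
differentiable at every point of $[a,b]$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{f:lip} we have $\rho^*(Du(x))\leq 1$, and (i) follows by
differentiating along the segment.

To prove (ii), assume that $b=a+\tau e$ with $\tau>0$, and fix $\xi\in X$. For
small $\varepsilon>0$ the function
\[
t\mapsto u(a+te+\varepsilon\xi)-u(a+te),\qquad t\in[0,\tau],
\]
is nonincreasing, since the second term grows with slope $1$ and the first one
with slope at most $1$. Hence, for $x\in[a,b]$, the upper and lower limits of
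$(u(x+\varepsilon\xi)-u(x))/\varepsilon$ as $\varepsilon\to 0^+$ are at most
$\pair{Du(a)}{\xi}$ and at least $\pair{Du(b)}{\xi}$. As $\xi$ is arbitrary, we
get $Du(a)=Du(b)$, and this functional is the derivative of $u$ at $x$.
\end{proof}

\begin{lemma}\label{l:limit}
Assume that $B(x,2\kappa r)\subseteq\Omega$, and let $(\xi_k)$, $(\eta_k)$ be
sequences of unit vectors such that
\[
u(x+r\xi_k)\to u(x)+r,\qquad u(x-r\eta_k)\to u(x)-r.
\]
Then both sequences converge to the same unit vector $e$, and $[x-re,x+re]$ is
calibrated with direction $e$.
\end{lemma}

\begin{proof}
We have $r\rho(\xi_k+\eta_j)\geq u(x+r\xi_k)-u(x-r\eta_j)\to 2r$ as
$j,k\to\infty$. By \eqref{f:uc}, $\|\xi_k-\eta_j\|\to 0$. Thus the two
sequences are Cauchy and have a common limit $e$, for which
$u(x\pm re)=u(x)\pm r$.
\end{proof}

\section{Thin sets}\label{s:thin}

\begin{definition}
A set $S\subset X$ is \emph{thin} if the pairs $(\ell,c)$, $\ell\neq 0$, such
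that the hyperplane $\{x:\ \pair{\ell}{x}=c\}$ does not meet $S$ form a dense
subset of $X^*\times\R$.
\end{definition}

\begin{example}\label{e:null}
If $\Hone(S)=0$, then the image of $S$ under any $\ell\in X^*$ is a null subset
of $\R$, and so $S$ is thin. The same conclusion holds if the image is null for
a dense set of functionals. By the Besicovitch--Federer projection theorem
\cite[Ch.~18]{Mat}, a purely $1$-unrectifiable Borel subset of $\R^n$ with
finite $\Hone$ measure has a null orthogonal projection on almost every line
through the origin. Hence such a set is thin.
\end{example}

\begin{example}\label{e:fat}
Let $(H_j)_{j\geq 1}$ be a dense sequence of hyperplanes of $\R^n$. For every
$j$, remove from the cube $[0,1]^n$ an open slab around $H_j$ which meets the
cube in a set of volume less than $2^{-j-1}$. What remains is a thin compact
set of volume at least $1/2$.
\end{example}

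All that we need about thin sets is contained in the next lemma.

\begin{lemma}\label{l:thin}
Let $S$ be a thin and relatively closed subset of an open set $\Omega$.
\begin{itemize}
\item[(i)] $S$ contains no nondegenerate segment.
\item[(ii)] Let $x,x'\in X$ and $\ell\in X^*\setminus\{0\}$ satisfy
$\pair{\ell}{x'-x}=0$. Then there are $\ell_k\to\ell$, $x_k\to x$ and
$x_k'\to x'$ such that $x_k$ and $x_k'$ lie on a level hyperplane $H_k$ of
$\ell_k$ with $H_k\cap S=\emptyset$. In particular, every segment is the limit
of segments which do not meet $S$.
\item[(iii)] If $V\subseteq\Omega$ is open and convex, then $V\setminus S$ is
connected and dense in $V$.
\end{itemize}
\end{lemma}

\begin{proof}
The hyperplanes which strictly separate two given distinct points form a
nonempty open family. One of them avoids $S$, and this proves (i).

For (ii), choose $(\ell_k,c_k)\to(\ell,\pair{\ell}{x})$ such that
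$H_k:=\{\ell_k=c_k\}$ avoids $S$, and a vector $w$ with $\pair{\ell}{w}=1$. For
large $k$ set
\[
x_k:=x+\frac{c_k-\pair{\ell_k}{x}}{\pair{\ell_k}{w}}\,w,
\]
and define $x_k'$ in the same way. The last assertion holds because
$\dim X\geq 2$, so that a suitable $\ell$ exists for every pair $x,x'$.

The density in (iii) follows from (ii). If $x$ and $x'$ belong to the open set
$V\setminus S$, then for large $k$ the polygonal path with vertices
$x,x_k,x_k',x'$ is contained in $V\setminus S$.
\end{proof}

\section{The transport rays}\label{s:rays}

From now on we make the following assumptions.
\begin{itemize}
\item[(H1)] $X$ is a real Banach space with $\dim X\geq 2$, and $\rho$ is a
convex, positively $1$-homogeneous function satisfying \eqref{f:equiv} and
\eqref{f:uc}.
\item[(H2)] $\Omega$ is a nonempty open convex subset of $X$.
\item[(H3)] $S$ is a thin and relatively closed subset of $\Omega$.
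\item[(H4)] $u\colon\Omega\setminus S\to\R$ is differentiable, and
$\rho^*(Du(x))=1$ for every $x\in\Omega\setminus S$.
\end{itemize}

\begin{lemma}\label{l:ext}
The function $u$ has a unique continuous extension to $\Omega$, and this
extension is $1$-Lipschitz.
\end{lemma}

\begin{proof}
By the mean value theorem, the inequality in \eqref{f:lip} holds whenever
$[x,x']\subset\Omega\setminus S$. In particular $u$ is continuous in
$\Omega\setminus S$. By Lemma~\ref{l:thin}(ii) the inequality then holds for
all $x,x'\in\Omega\setminus S$, and this set is dense in $\Omega$.
\end{proof}

The extension will still be denoted by $u$. For symmetric norms the following
proposition is known (see \cite{CC} in finite dimension, and \cite{LT} in
general). We include a proof which covers the asymmetric case. It follows the
argument of \cite{LT}, with the Bishop--Phelps ordering (see \cite[Ch.~3]{Ph})
in place of transfinite induction.

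\begin{proposition}\label{p:rays}
For every $x\in\Omega\setminus S$ there is a unique unit vector $d(x)$ with
$\pair{Du(x)}{d(x)}=1$. Moreover:
\begin{itemize}
\item[(i)] every calibrated interval containing $x$ has direction $d(x)$;
\item[(ii)] if $t\neq 0$ and $[x,x+td(x)]\subset\Omega\setminus S$, then this
segment is calibrated, and $d$ is constant on it;
\item[(iii)] the map $d\colon\Omega\setminus S\to X$ is continuous.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $r>0$ with $B(x,3\kappa r)\subseteq\Omega\setminus S$, and fix
$\theta\in(0,1)$. On the closed set $C:=\{z:\ \rho(z-x)\leq r\}$, where $u$ is
bounded, consider the partial order
\[
z\preceq z'\quad\Longleftrightarrow\quad\theta\rho(z'-z)\leq u(z')-u(z).
\]
Starting from $z_0=x$, choose $z_{k+1}\succeq z_k$ such that
$u(z_{k+1})\geq\sup\{u(z):\ z\succeq z_k\}-2^{-k}$. The sequence $(u(z_k))$ is
nondecreasing and bounded, hence $(z_k)$ converges to a point $\bar z\in C$,
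and $\bar z\succeq z_k$ for all $k$. If $z\succeq\bar z$, then
$u(z)\leq u(z_{k+1})+2^{-k}$ for all $k$, so that $u(z)\leq u(\bar z)$ and
$z=\bar z$. Thus $\bar z$ is maximal.

There is a unit vector $\xi$ with $\pair{Du(\bar z)}{\xi}>\theta$. If we had
$\rho(\bar z-x)<r$, the point $\bar z+t\xi$ would belong to $C$ and follow
$\bar z$ in the order for small $t>0$. Therefore $\bar z=x+r\xi_\theta$ for
some unit vector $\xi_\theta$, and $u(x+r\xi_\theta)\geq u(x)+\theta r$. The
function $z\mapsto -u(-z)$ solves the same equation near $-x$, and the same
argument gives a unit vector $\eta_\theta$ with
$u(x-r\eta_\theta)\leq u(x)-\theta r$. Letting $\theta\to 1$, we obtain from
\eqref{f:lip} and Lemma~\ref{l:limit} a calibrated segment $[x-re,x+re]$.

By Lemma~\ref{l:diff}(i) we have $\pair{Du(x)}{e}=1$, and $e$ is the only unit
vector with this property. This defines $d(x)$, and (i) follows from the same
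lemma. We have also shown that a calibrated segment can be prolonged beyond any
endpoint lying in $\Omega\setminus S$. Together with the continuity of $u$,
this gives (ii).

Finally, let $x_k\to x$. For large $k$, (ii) gives
$u(x_k\pm rd(x_k))=u(x_k)\pm r$, whence $u(x\pm rd(x_k))\to u(x)\pm r$. By
Lemma~\ref{l:limit} and (i) we conclude that $d(x_k)\to d(x)$.
\end{proof}

For $x\in\Omega\setminus S$ let $L_x:=x+\R\,d(x)$. The \emph{transport ray}
through $x$ is the largest calibrated interval of $L_x\cap\Omega$ containing
$x$. The points whose ray crosses the whole of $\Omega$ form the set
\[
T:=\{x\in\Omega\setminus S:\ L_x\cap\Omega\text{ is calibrated}\}.
\]

\begin{lemma}\label{l:T}
The set $T$ has the following properties.
\begin{itemize}
\item[(i)] $T$ is relatively closed in $\Omega\setminus S$.
\item[(ii)] If $x\in T$, then $L_x\cap(\Omega\setminus S)\subseteq T$.
\item[(iii)] If $x\in\Omega\setminus S$ and $L_x\cap S=\emptyset$, then
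$x\in T$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (i) follows from the continuity of $u$ and $d$. Assertions (ii) and
(iii) follow from parts (i) and (ii) of Proposition~\ref{p:rays} respectively.
\end{proof}

A line may meet $S$ in a set of positive length, so that we cannot simply
integrate $Du$ along it. The following criterion allows us to prolong a ray
across $S$.

\begin{lemma}\label{l:cross}
Let $x\in\Omega\setminus S$ and $x'=x+td(x)\in\Omega$, $t\neq 0$. Assume that
$d(z_k)\to d(x)$ for every sequence $(z_k)\subset\Omega\setminus S$ converging
to a point of $[x,x']$. Then $[x,x']$ is calibrated.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:thin}(ii) there are segments
$[x_k,x_k']\subset\Omega\setminus S$ with $x_k\to x$ and $x_k'\to x'$. By the
mean value theorem, for some $z_k\in[x_k,x_k']$,
\[
u(x_k')-u(x_k)=\pair{Du(z_k)}{x_k'-x_k}
=t+\pair{Du(z_k)}{x_k'-x_k-td(z_k)}.
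\]
Along a subsequence $z_k$ converges to a point of $[x,x']$, and then
$x_k'-x_k-td(z_k)\to 0$. Since $Du$ is bounded, we get $u(x')-u(x)=t$.
\end{proof}

\begin{definition}
We say that $d$ is \emph{radial} on $U\subseteq\Omega\setminus S$, with centre
$y\in X\setminus U$, if
\[
d(x)=\frac{x-y}{\rho(x-y)}\quad\forall x\in U,
\qquad\text{or}\qquad
d(x)=\frac{y-x}{\rho(y-x)}\quad\forall x\in U.
\]
\end{definition}

If $U$ is connected and $y\notin U$, then by the continuity of $d$ this is
equivalent to requiring that $y\in L_x$ for every $x\in U$.

\section{The case of dimension at least three}\label{s:high}

The next lemma is the key step. It shows that two skew rays always have a point
of $T$ between them.

\begin{lemma}\label{l:skew}
Let $[x,x']\subset\Omega\setminus S$, and assume that the vectors $x'-x$,
$d(x)$ and $d(x')$ are linearly independent. Then
$[x,x']\cap T\neq\emptyset$.
\end{lemma}

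\begin{proof}
Choose $\ell\in X^*$ such that
\[
\pair{\ell}{x'-x}=0,\qquad\pair{\ell}{d(x)}=1,\qquad\pair{\ell}{d(x')}=-1,
\]
and let $\ell_k$, $H_k$, $x_k$, $x_k'$ be as in Lemma~\ref{l:thin}(ii). For
large $k$ the segment $[x_k,x_k']$ lies in $H_k\cap\Omega$, and the continuous
function $z\mapsto\pair{\ell_k}{d(z)}$ has opposite signs at its endpoints. Let
$z_k\in[x_k,x_k']$ be a zero of this function. Then $L_{z_k}\subset H_k$, so
that $L_{z_k}$ does not meet $S$, and $z_k\in T$ by Lemma~\ref{l:T}(iii). A
subsequence of $(z_k)$ converges to a point of $[x,x']$, which belongs to $T$
by Lemma~\ref{l:T}(i).
\end{proof}

We now use the classical fact that pairwise coplanar lines, which do not all
lie in one plane, are concurrent or parallel. (It plays a similar role in
\cite{BI}, for vector fields satisfying a kinetic formulation.)

\begin{lemma}\label{l:pencil}
Let $\dim X\geq 3$, and let $U$ be a nonempty connected open subset of
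$\Omega\setminus(S\cup T)$. Then $d$ is constant or radial on $U$.
\end{lemma}

\begin{proof}
For $x\in U$ consider the two-dimensional subspace
\[
P_x:=\lin\{(x,1),\,(d(x),0)\}\subset X\times\R.
\]
Let $W\subseteq U$ be a ball. By Lemma~\ref{l:skew}, for $x,x'\in W$ the
vectors $x'-x$, $d(x)$, $d(x')$ are linearly dependent, that is,
$P_x\cap P_{x'}\neq\{0\}$. The planes $P_x$, $x\in W$, span $X\times\R$, whose
dimension is at least four. Hence among them there are two distinct planes
$P_1$, $P_2$, and a third one $P_3$ which is not contained in $Y:=P_1+P_2$. Let
$\Lambda$ be the line $P_1\cap P_2$.

If $P_x\not\subset Y$, then $P_x\cap Y$ has dimension at most one. It meets
both $P_1$ and $P_2$ nontrivially, and therefore it equals $\Lambda$. In
particular $P_3\cap Y=\Lambda$. If instead $P_x\subset Y$, then
$\{0\}\neq P_x\cap P_3\subseteq\Lambda$. Thus
$\bigcap_{x\in W}P_x=\Lambda$. The same holds for every smaller ball, with the
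same line. Consequently $\Lambda$ is the same for overlapping balls and, since
$U$ is connected, $\Lambda\subset P_x$ for every $x\in U$.

If $\Lambda$ is spanned by a vector $(e,0)$, then $d$ is parallel to $e$ in
$U$, hence constant by continuity. Otherwise $\Lambda$ is spanned by a vector
$(y,1)$, and $y\in L_x$ for every $x\in U$. We cannot have $y\in U$, because
then, by Proposition~\ref{p:rays}(ii), a whole ball around $y$ would be
contained in $L_y$. Hence $d$ is radial with centre $y$.
\end{proof}

\begin{proposition}\label{p:high}
Let $\dim X\geq 3$. Then either $T=\Omega\setminus S$, or $d$ is radial on
$\Omega\setminus S$ with centre in $S$.
\end{proposition}

\begin{proof}
Assume that the open set $\Omega\setminus(S\cup T)$ is not empty, and let $U$
be one of its connected components. Then
\[
\Gamma:=\partial U\cap(\Omega\setminus S)\subseteq T.
\]
By Lemma~\ref{l:pencil}, on $U$ the field $d$ either equals a constant $e$ or
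is radial with some centre $y$. By continuity, for every $a\in\Gamma$ the line
$L_a$ is parallel to $e$ in the first case, and contains $y$ in the second one.
Fix a ball $W\subseteq U$ and define, in the two cases respectively,
\[
V:=\Omega\cap(W+\R e),\qquad
V:=\Omega\cap\{y+t(w-y):\ w\in W,\ t>0\}.
\]
The set $V$ is open and convex, it contains $W$, and in the second case
$y\notin V$.

We claim that $V\setminus S\subseteq U$. If this were false, the connected set
$V\setminus S$ would contain a point $a\in\Gamma$. By the definition of $V$ the
line $L_a$ would meet $W$, and Lemma~\ref{l:T}(ii) would give
$W\cap T\neq\emptyset$. This is impossible, and the claim is proved.

Thus $d$ is constant or radial on the whole of $V\setminus S$, and
Lemma~\ref{l:cross} shows that $L_w\cap V$ is calibrated for every $w\in W$. If
$d$ is constant, or if it is radial and $y\notin\Omega$, then
$L_w\cap V=L_w\cap\Omega$, which contradicts $w\notin T$. Therefore $d$ is
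radial on $U$ and $y\in\Omega$. By the continuity of $u$, the segment $[y,w]$
is calibrated, with direction $d(w)$, for every $w\in W$.

Finally we show that $\Gamma$ is empty. If $a\in\Gamma$, the calibrated
interval $L_a\cap\Omega$ has $y$ as an interior point. When
$d(w)=(w-y)/\rho(w-y)$ on $W$, we get for small $t>0$
\[
\rho(w-y)+\rho(td(a))=u(w)-u(y-td(a))\leq\rho(w-y+td(a)).
\]
By \eqref{f:strict}, every $w\in W$ lies on the line $y+\R\,d(a)$, which is
absurd. When $d(w)=(y-w)/\rho(y-w)$, the same contradiction is obtained from
the difference $u(y+td(a))-u(w)$.

Since $\Omega\setminus S$ is connected, we conclude that $U=\Omega\setminus S$.
As $y\in\Omega\setminus U$, we also have $y\in S$.
\end{proof}

\section{The planar case}\label{s:plane}

In this section $X=\R^2$, and $\xi\wedge\eta$ denotes the determinant of two
vectors. Lemma~\ref{l:skew} is now empty, and its place is taken by the
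ordering property mentioned in the Introduction. Once this is available, the
analysis of the lines $L_x$ is in the spirit of \cite{JOP}.

\begin{lemma}\label{l:order}
For all $x,x'\in\Omega\setminus S$ we have
\begin{equation}\label{f:order}
\big((x'-x)\wedge d(x)\big)\,\big((x'-x)\wedge d(x')\big)\geq 0.
\end{equation}
\end{lemma}

\begin{proof}
Assume that the product is negative, and approximate $[x,x']$ by segments
$[x_k,x_k']\subset\Omega\setminus S$. For large $k$ the function
$z\mapsto(x_k'-x_k)\wedge d(z)$ changes sign on $[x_k,x_k']$, and so it
vanishes at some point $z_k$. Then the segment lies on $L_{z_k}$, and by
Proposition~\ref{p:rays}(ii) the function vanishes identically on it, a
contradiction.
\end{proof}

Let $\mathcal{L}:=\{L_x:\ x\in\Omega\setminus S\}$. A point of $\Omega$ which
belongs to two distinct lines of $\mathcal{L}$ will be called a
\emph{crossing point}.

\begin{lemma}\label{l:crossing}
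The following hold.
\begin{itemize}
\item[(i)] If $L\in\mathcal{L}$ and $x'\in L\cap(\Omega\setminus S)$, then
$L_{x'}=L$. In particular, crossing points belong to $S$.
\item[(ii)] Each line of $\mathcal{L}$ contains at most one crossing point.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $L=L_x$ and $x'=x+td(x)$, $t\neq 0$. For small $|s|$ the point
$x''=x'+sd(x')$ lies in $\Omega\setminus S$ and satisfies $d(x'')=d(x')$. For
the pair $x,x''$ the inequality \eqref{f:order} reads
\[
-st\,\big(d(x)\wedge d(x')\big)^2\geq 0.
\]
Choosing $s$ with the sign of $t$, we get $d(x)\wedge d(x')=0$.

(ii) Let two distinct lines $L,L'\in\mathcal{L}$ meet at $y\in\Omega$. By (i),
for $x\in L\cap(\Omega\setminus S)$ and $x'\in L'\cap(\Omega\setminus S)$ we
can write $d(x)=\alpha(x)(x-y)$ and $d(x')=\beta(x')(x'-y)$, with nonzero
coefficients. Now \eqref{f:order} becomes
\[
\alpha(x)\beta(x')\,\big((x'-y)\wedge(x-y)\big)^2\geq 0.
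\]
It follows that $\alpha$ has constant sign. Thus, on
$L\cap(\Omega\setminus S)$, the field $d$ is constant on each side of $y$, and
takes different values on the two sides. By Lemma~\ref{l:thin}(i) this set is
dense in $L\cap\Omega$, so that only one point $y$ can have this property.
\end{proof}

\begin{proposition}\label{p:plane}
Let $\dim X=2$. Then either $T=\Omega\setminus S$, or $d$ is radial on
$\Omega\setminus S$ with centre in $S$.
\end{proposition}

\begin{proof}
Assume first that two distinct lines $L,L'\in\mathcal{L}$ meet at a point
$y\in\Omega$, so that $y\in S$. Every line passing close enough to $y$ meets
$L$ or $L'$ inside $\Omega$. Hence, by Lemma~\ref{l:crossing}(ii), $y\in L_z$
for all $z\in\Omega\setminus S$ close to $y$. Given any
$x\in\Omega\setminus S$, the segment $[y,x]$ contains such a point $z$, by
Lemma~\ref{l:thin}(i). Then $x\in L_z$, and Lemma~\ref{l:crossing}(i) gives
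$L_x=L_z\ni y$. Since $\Omega\setminus S$ is connected, $d$ is radial on it
with centre $y$.

Assume now that there are no crossing points. Fix $x\in\Omega\setminus S$ and
$x'\in L_x\cap\Omega$, $x'\neq x$, and let $e=d(x)$ and $e^-$ be the two unit
vectors parallel to $L_x$. Suppose that the points $z_k\in\Omega\setminus S$
converge to a point $z\in[x,x']$, and that $d(z_k)$ converges to a vector
transversal to $L_x$. Then, for large $k$, the line $L_{z_k}$ crosses $L_x$
near $z$, which is excluded.

By compactness, for every $\varepsilon>0$ there is therefore an open convex
neighbourhood $V\subseteq\Omega$ of $[x,x']$ such that $d$ maps $V\setminus S$
into $B(e,\varepsilon)\cup B(e^-,\varepsilon)$. For small $\varepsilon$ these
two balls are disjoint. Since $V\setminus S$ is connected and contains $x$, its
image lies in $B(e,\varepsilon)$. Lemma~\ref{l:cross} now shows that $[x,x']$
is calibrated. As $x'$ is arbitrary, $x\in T$.
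\end{proof}

\section{The removability result}\label{s:main}

\begin{theorem}\label{t:main}
Assume (H1)--(H4). Then $u$ extends continuously to $\Omega$, and one of the
following alternatives holds.
\begin{itemize}
\item[(i)] There is $y\in S$ such that $u(x)=u(y)+\rho(x-y)$ for all
$x\in\Omega$, or $u(x)=u(y)-\rho(y-x)$ for all $x\in\Omega$.
\item[(ii)] The function $u$ is differentiable, with $\rho^*(Du)=1$, at every
point of $\Omega$. Moreover, through every point of $\Omega$ there is a line
$L$ such that $L\cap\Omega$ is calibrated.
\end{itemize}
\end{theorem}

\begin{proof}
The extension is given by Lemma~\ref{l:ext}. By Propositions~\ref{p:high} and
\ref{p:plane} there are two cases.

Assume that $d$ is radial on $\Omega\setminus S$ with centre $y\in S$, and let
$x\in\Omega\setminus S$. By Lemma~\ref{l:cross}, $[x',x]$ is calibrated for
every $x'$ strictly between $y$ and $x$. Letting $x'\to y$, we obtain one of
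the two formulas in (i), according to the orientation of $d$. It extends to
$\Omega$ by density.

Assume now that $T=\Omega\setminus S$. We have to prove (ii) at a point
$s\in S$. Choose $x_k\in T$ with $x_k\to s$, and $r>0$ with
$B(s,2\kappa r)\subseteq\Omega$. For large $k$ we have
$u(x_k\pm rd(x_k))=u(x_k)\pm r$, and hence $u(s\pm rd(x_k))\to u(s)\pm r$. By
Lemma~\ref{l:limit}, $d(x_k)$ converges to a unit vector $e$. Passing to the
limit in the identity $u(x_k+td(x_k))=u(x_k)+t$, we see that
$(s+\R e)\cap\Omega$ is calibrated. By Lemma~\ref{l:thin}(i), this interval
contains points of $\Omega\setminus S$ on both sides of $s$.
Lemma~\ref{l:diff} then shows that $u$ is differentiable at $s$, and that
$\rho^*(Du(s))=1$.
\end{proof}

\begin{remark}
If $\rho$ fails to be differentiable at some $\xi\neq 0$, then each cone
\eqref{f:cones} fails to be differentiable along a half-line starting at $y$.
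Since $S$ contains no segment, in this case alternative (ii) always holds.

If, on the contrary, $\rho$ is of class $C^1$ away from the origin, then in
case (ii) we have $u\in C^1(\Omega)$. Indeed $Du(x)$ is a subgradient of $\rho$
at $d(x)$, so that $Du=D\rho\circ d$, and Proposition~\ref{p:rays}(iii) applies
with $S=\emptyset$.
\end{remark}

Applying the theorem in balls, we obtain a description of the solutions in
domains which need not be convex.

\begin{corollary}
Assume (H1), (H3) and (H4), with $\Omega$ an arbitrary open subset of $X$. Then
$u$ extends continuously to $\Omega$. The extension is a differentiable
solution outside a subset of $S$ which has no accumulation points in $\Omega$,
and near each point $y$ of this subset it is a cone with vertex $y$.
\end{corollary}

We now come to the classification of the solutions defined in $X\setminus S$.

\begin{corollary}\label{c:liouville}
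Assume (H1), let $\rho$ be differentiable in $X\setminus\{0\}$, and let
$S\subset X$ be closed and thin (for instance, let $\Hone(S)=0$). Then every
differentiable solution of $\rho^*(Du)=1$ in $X\setminus S$ is affine or is one
of the cones \eqref{f:cones}.
\end{corollary}

\begin{proof}
In case (ii) of Theorem~\ref{t:main} there is a calibrated line $x+\R e$, and
we conclude by a well known argument (see \cite[Lemma~7.3]{Cr}). For $h\in X$
and $r>0$, inequality \eqref{f:lip} gives
\[
r-\rho(re-h)\leq u(x+h)-u(x)\leq\rho(re+h)-r.
\]
As $r\to+\infty$, both bounds tend to $\pair{D\rho(e)}{h}$.
\end{proof}

\begin{remark}
The differentiability of $\rho$ cannot be dropped in
Corollary~\ref{c:liouville}, even for $S=\emptyset$ (see
\cite[Remark~2.1]{CC}). If $p\neq q$ are subgradients of $\rho$ at a nonzero
point, then $\rho^*=1$ on $[p,q]$. Hence
$u(x)=\pair{p}{x}+g(\pair{q-p}{x})$ is a solution for every smooth function $g$
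with $0\leq g'\leq 1$.
\end{remark}

The two examples below concern the assumption on $S$. The first one shows that
it cannot be replaced by a smallness condition on the length.

\begin{example}
Let $\rho$ be as in Corollary~\ref{c:liouville}, let $S$ be a nondegenerate
segment, and set $u(x):=\min_{y\in S}\rho(x-y)$. This function is convex and
continuous. If $x\notin S$ and $y$ attains the minimum, then $\rho(\cdot-y)$
touches $u$ from above at $x$. Hence $u$ is differentiable at $x$, and
$Du(x)=D\rho(x-y)$. Thus $u$ is a solution in $X\setminus S$. It is neither
affine nor a cone, because it attains its minimum exactly on $S$.
\end{example}

Thin sets are totally disconnected, since any two points are separated by a
hyperplane which avoids them. This weaker property is not sufficient.

\begin{proposition}\label{p:cantor}
There exist a totally disconnected compact set $S\subset\R^2$ and a function
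$u\in C^\infty(\R^2\setminus S)$, with $|Du|=1$ in the Euclidean norm, which is
neither affine nor a cone.
\end{proposition}

\begin{proof}
Let $F_0:=\R^2\setminus(-1,1)^2$, and let $u_0$ be the distance from a closed,
solid, non-circular ellipse contained in $(-1,1)^2$. We call a pair $(F,v)$
admissible if $F\supseteq F_0$ is a union of closed squares of a dyadic grid,
and $v$ is a smooth solution of $|Dv|=1$ in a neighbourhood of $F$. The pair
$(F_0,u_0)$ is admissible.

Let $(F,v)$ be admissible, and let $\Sigma$ be an open horizontal or vertical
strip. We claim that there is an admissible pair $(F',v')$ such that
$F\subset\inte F'$, $v'=v$ on $F$, and $F'$ contains a simple curve which lies
in $\Sigma$ and coincides with a straight line outside a bounded set.

Take a line $m\subset\Sigma$ which is not a line of the grid. Then
$m\setminus F$ consists of finitely many open segments with disjoint closures.
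We enclose them in pairwise disjoint thin open rectangles contained in
$\Sigma\setminus F$. Consider one of these segments, with endpoints $a$, $b$
and rectangle $G$. We choose a smooth simple arc
$\gamma\colon[0,\sigma]\to G\cup\{a,b\}$ from $a$ to $b$, parametrized by arc
length, and numbers $0<s_0<s_1<\sigma$, with the following properties:
\begin{itemize}
\item[-] $\gamma([0,s_0])$ and $\gamma([s_1,\sigma])$ lie in the domain of $v$;
\item[-] $\gamma'(s_i)\wedge Dv(\gamma(s_i))>0$ for $i=0,1$;
\item[-] $s_1-s_0>|v(\gamma(s_1))-v(\gamma(s_0))|$.
\end{itemize}
To do so, we first draw two short end arcs, turning them so as to satisfy the
second condition, and then we join them by a sufficiently long arc in $G$.

For $s$ near $s_0$ and $s_1$, the vector $Dv(\gamma(s))$ is obtained by
rotating $\gamma'(s)$ through an angle $\vartheta(s)\in(0,\pi)$. By the third
condition we can extend $\vartheta$ to a smooth function near $[s_0,s_1]$, with
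values in $(0,\pi)$, in such a way that
\[
\int_{s_0}^{s_1}\cos\vartheta\,ds=v(\gamma(s_1))-v(\gamma(s_0)).
\]
Let $\nu(s)$ be the rotation of $\gamma'(s)$ through $\vartheta(s)$. Since
$\sin\vartheta>0$, the map $(s,t)\mapsto\gamma(s)+t\nu(s)$ is a diffeomorphism
near $[s_0,s_1]\times\{0\}$, and we may define
\[
w(\gamma(s)+t\nu(s)):=v(\gamma(s_0))+\int_{s_0}^{s}\cos\vartheta+t.
\]
Differentiating in $s$ and $t$ we find $Dw=\nu(s)$, so that $w$ is a smooth
solution near $\gamma([s_0,s_1])$. It agrees with $v$ near $\gamma(s_0)$ and
$\gamma(s_1)$, because $v$ grows with unit slope along the segments
$t\mapsto\gamma(s)+tDv(\gamma(s))$.

We repeat the construction for each of the segments. Let $A$ be the union of
$F$ and of the end arcs, and let $A'$ be the union of the middle arcs. The two
solutions, defined near the closed sets $A$ and $A'$ respectively, agree near
the finite set $A\cap A'$. After shrinking their domains, they therefore define
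a single smooth solution $v'$ near $A\cup A'$. We take as $F'$ the union of the
squares of a sufficiently fine dyadic grid which meet $A\cup A'$. The claim is
proved.

We now apply the claim successively to all the horizontal and vertical strips
with rational edges, obtaining a sequence of admissible pairs $(F_k,u_k)$. The
set $\bigcup_kF_k$ is open, and its complement $S$ is compact. The function $u$
which equals $u_k$ on $F_k$ is a smooth solution in $\R^2\setminus S$. Two
distinct points of $S$ lie on opposite sides of one of the strips, and so they
are separated by a curve which avoids $S$. Hence $S$ is totally disconnected.
Finally, $u=u_0$ on $F_0$, so that $u$ is neither affine nor a cone.
\end{proof}

\end{document}
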